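\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\lr}{\leftrightarrow}

\begin{document}

\title{Uniqueness of percolation on products of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if $G$ is a connected graph of polynomial volume growth, then for all but countably many $p$, percolation on $G\times\ZZ$ has at most one infinite cluster. No symmetry of $G$ is assumed. We also give a strongly amenable $G$ for which uniqueness fails on an interval. This answers two questions of Benjamini and Kozma.
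\end{abstract}

\maketitle

Let $G$ be a connected, locally finite graph, and consider Bernoulli bond percolation\footnote{See \cite{G99} for the standard tools used below: the FKG and van den Berg--Kesten inequalities, Russo's formula and the monotone coupling.} on $G\times\ZZ$. The number of infinite clusters is almost surely constant, and equals $0$, $1$ or $\infty$ \cite{BK13}. When $G$ is transitive and amenable, the argument of Burton and Keane \cite{BK89} rules out the last value. That argument needs trifurcation points to have positive density. For a general $G$ their density on $\{v\}\times\ZZ$ may tend to zero as $v$ goes to infinity, and counting them gives nothing.

Following a question of Sznitman, Benjamini and Kozma \cite{BK13} studied whether uniqueness still holds when $G$ is small. They proved that it does if finite sets can be cut off from infinity by boundedly many edges. They also constructed a $G$ of subexponential growth for which it fails at $p_c$. Their example is tuned to one value of $p$, and they asked whether uniqueness can fail on a whole interval
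\begin{itemize}
\item when $G$ is \emph{strongly amenable}, meaning that none of its subgraphs has positive Cheeger constant;
\item when, moreover, $G$ has polynomial volume growth.
\end{itemize}

Our main result is that the answer to the second question is no. Fix $o\in G$, let $B_r$ be the ball of radius $r$ around it, and let $\theta(p)=\PP_p((o,0)\lr\infty)$.

\begin{thm}\label{thm:main}
Let $G$ be a connected graph with $|B_r|\le r^D$ for some $D$ and infinitely many $r$. Then for all but countably many $p$, percolation on $G\times\ZZ$ has at most one infinite cluster. More precisely, this holds at every $p$ at which $\theta$ is continuous from the left.
\end{thm}

No bound on the degrees is needed. The theorem applies to every connected subgraph $G$ of $\ZZ^d$, and it also covers $G\times\ZZ^d$. Applying it along a countable dense set of parameters shows that in the monotone coupling, almost surely, for all $p<q$ all infinite $p$-clusters lie in one $q$-cluster. By \cite[Proposition 3.6]{LPS06}, it also shows that the free and wired minimal spanning forests of $G\times\ZZ$ coincide.

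Behind theorem \ref{thm:main} is a form of sharpness of the phase transition which is uniform over all graphs. A cluster that travels far in $G$ becomes superpolynomially large once the parameter is increased.

\begin{thm}\label{thm:finite}
Let $0<p<q<1$ and $D\ge1$. For all $r\ge r_0(p,q,D)$ and every graph $G$ with $|B_r|\le r^D$, the following event has probability at most $2r^{-D}$ in the monotone coupling on $B_r\times\ZZ$: the $p$-cluster of $(o,0)$ contains a vertex $(v,n)$ with $d(o,v)=r$, and its $q$-cluster has at most $r^D$ vertices.
\end{thm}

The first question is much easier, and its answer is yes.

\begin{thm}\label{thm:tree}
There is a strongly amenable tree $T$ of bounded degree such that percolation on $T\times\ZZ$ has infinitely many infinite clusters for every $p\in(\frac1{100},\frac1{22})$.
\end{thm}

This tree grows exponentially. We expect theorem \ref{thm:main} to hold for all graphs of subexponential growth, but our proof does not give this. In that class the exceptional values of $p$ cannot be avoided, by the example of \cite{BK13}.

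We use three ideas from the study of transitive graphs. Lemma \ref{lem:long} adapts the exploration with which Diskin, Easo, Radhakrishnan, Sudakov and Tassion \cite{DERST} proved supercritical sharpness. Lemma \ref{lem:ghost} is Vanneuville's comparison inequality \cite{V23} with a more general ghost field. Lemma \ref{lem:slide} combines Talagrand's inequality \cite{T94} with symmetry, in the manner of Friedgut and Kalai \cite{FK96}. The first of these needs a supply of vertices that lie in large clusters with probability bounded below. On a transitive graph this is given, and most of our work goes into finding such vertices in an arbitrary graph.

\section*{Proof of theorem \ref{thm:main}}

We deduce it from theorem \ref{thm:finite}. Write $\Cl(z)$ for the cluster of $z$, and $Z(S)$ for the number of vertices of $S$ on $\{o\}\times\ZZ$. Fix $0<p<q<1$ and $n$, and let $\Cl$ be the $q$-cluster of $(o,0)$. By translation invariance, for every $v\in G$,
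\[
\sum_m\PP\big((v,m)\in\Cl,\ Z(\Cl)\le n\big)
=\sum_m\PP_q\big((o,-m)\in\Cl(v,0),\ Z(\Cl(v,0))\le n\big)\le n.
\]
So if $|B_r|\le r^D$, Markov's inequality gives
\[
\PP\big(Z(\Cl)\le n,\ |\Cl\cap(B_r\times\ZZ)|>r^{D+1}\big)\le n/r.
\]
If the $p$-cluster of $(o,0)$ is infinite and $|\Cl\cap(B_r\times\ZZ)|\le r^{D+1}$, then the event of theorem \ref{thm:finite} occurs, with $D+1$ in place of $D$. Let $r\to\infty$ along the given radii, and then let $n\to\infty$. We find that almost surely $Z(\Cl)=\infty$ whenever the $p$-cluster is infinite. Hence
\[
\PP\big(|\Cl|=\infty,\ Z(\Cl)<\infty\big)\le\theta(q)-\theta(p).
\]

Suppose $\theta$ is continuous from the left at $q$, so that this probability is $0$. Then almost surely every infinite $q$-cluster $S$ has $Z(S)=\infty$. Indeed, given one that does not, take a shortest path from $(o,0)$ to $S$, open it, and close all other edges at its vertices outside $S$. This finite modification produces $|\Cl|=\infty$ and $Z(\Cl)<\infty$.

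Now we quote the second half of the proof of theorem 2 in \cite{BK13} (lemma 6 of the arXiv version, together with the opening paragraph of that proof): \emph{if almost surely every infinite cluster meets $\{o\}\times\ZZ$ infinitely often, then almost surely there is at most one infinite cluster}. The cutset condition of \cite{BK13} is used there only to verify this hypothesis. Since $\theta$ is monotone, it has at most countably many jumps, and the theorem follows. \qed

\section*{Proof of theorem \ref{thm:finite}}

For $z=(v,n)$ we call $d(o,v)$ the \emph{level} of $z$ and $n$ its \emph{height}. We write $z+m=(v,n+m)$, and translate sets and events in the same way. The \emph{span} of a connected set is the difference between its largest and smallest levels. A \emph{line} is a set $\{v\}\times\ZZ$. Throughout, $p$ and $q$ lie in $(0,1)$.

Let $\Lambda$ be a finite graph. We say that a nonempty set $H$ of lines of $\Lambda\times\ZZ$ is \emph{$(k,\delta)$-self-supporting at $p$} if every vertex $z$ on these lines satisfies
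\[
\PP_p\big(\Cl(z)\text{ meets at least $k$ lines of }H\big)\ge\delta.
\]
The theorem follows from two lemmas. The first says that such a set makes clusters exponentially long, and the second that a long path forces such a set to exist.

\begin{lem}\label{lem:long}
For all $p<q$ and $\delta>0$ there is $c>0$ with the following property. Let $\Lambda$ be a finite graph, let $k\ge1/c$ be an integer, and let $H$ be $(2k,\delta)$-self-supporting at $p$. Then for all $x$ and $M$,
\[
\PP_q\big(\Cl(x)\text{ meets at least $k$ lines of }H,\ |\Cl(x)|\le M\big)\le 2Me^{-ck}.
\]
\end{lem}

\begin{lem}\label{lem:exists}
For all $p<q$ there is $\delta>0$ such that the following holds for $D\ge1$ and $r\ge r_0(p,q,D)$. Assume $|B_r|\le r^D$, and let $\Lambda$ be an induced subgraph of $B_r$. Suppose that with $\PP_p$-probability at least $r^{-D}$ the box $\Lambda\times[-r^D,r^D]$ contains an open path of span at least $\sqrt r$. Then $\Lambda\times\ZZ$ has a $(\delta\log^3r,\delta)$-self-supporting set at $q$.
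\end{lem}

\begin{proof}[Proof of theorem \ref{thm:finite} given lemmas \ref{lem:long} and \ref{lem:exists}]
Let $p'=(p+q)/2$, and take $\delta$ from lemma \ref{lem:exists} for $p<p'$. Let $H$ be the union of all $(\delta\log^3r,\delta)$-self-supporting sets of $B_r\times\ZZ$ at $p'$. It is either empty or self-supporting, and the graph formed by the other lines has no such set. So by lemma \ref{lem:exists}, with probability at least $1-r^{-D}$, every $p$-open path in $B_r\times[-r^D,r^D]$ of span at least $\sqrt r$ meets $H$.

If this holds and the event of the theorem occurs, then the $q$-cluster of $(o,0)$ meets at least $\sqrt r/3$ lines of $H$ and has at most $r^D$ vertices. By lemma \ref{lem:long} for $p'<q$, with $k=\lfloor\frac12\delta\log^3r\rfloor$, this has probability at most $r^{-D}$ for large $r$.
\end{proof}

\subsection*{Three tools}
The first is a simple form of sprinkling, which lets a path switch between independent configurations.

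\begin{lem}\label{lem:switch}
Let $\omega_0,\dotsc,\omega_j$ be independent $p$-percolations on a graph, let $A$ and $T$ be sets of vertices, and let $0<\eta\le(1-p)/j$. Let $E$ be the event that some walk from $A$ to $T$ follows first $\omega_0$-open edges, then $\omega_1$-open edges, and so on up to $\omega_j$. Then $\PP_{p+j\eta}(A\lr T)\ge\eta^j\PP(E)$.
\end{lem}

\begin{proof}
Reveal the set $S$ of vertices connected to $A$ in $\omega_0$. Let $j=1$. If $S$ misses $T$ and $E$ occurs, then some edge leaving $S$ has its other end connected to $T$ by an $\omega_1$-open path outside $S$. Given $S$, the configurations $\omega_0$ and $\omega_1$ have the same law outside $S$. So $\omega_0$ has such an edge with at least the conditional probability of $E$, and raising the parameter by $\eta$ opens that edge with probability at least $\eta$.

For general $j$, apply the induction hypothesis to $S$ and $\omega_1,\dotsc,\omega_j$, and then the case $j=1$ at parameter $p+(j-1)\eta$.
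\end{proof}

A \emph{coverage function} on a finite graph is a function of vertex sets of the form $\varphi(S)=\sum_Y\nu(Y)\mathbf 1\{Y\cap S\ne\emptyset\}$ with $\nu\ge0$. Sums and averages of coverage functions are coverage functions.

\begin{lem}\label{lem:ghost}
Let $\varphi$ be a coverage function and $\delta\le\min(p,\frac12)$. If $\EE_p\min(\varphi(\Cl(y)),1)\le\delta$ for all $y$, then $\PP_{p-\delta}(\varphi(\Cl(x))\ge s)\le2e^{-s}$ for all $x$ and $s$.
\end{lem}

\begin{proof}
We follow \cite{V23}. Choose each set $Y$ independently with probability $1-e^{-\nu(Y)}$, and call the union of the chosen sets the ghost. A fixed set $S$ misses the ghost with probability $e^{-\varphi(S)}$. So every vertex is connected to the ghost with probability at most $\delta$.

Let $A$ be the event that $\Cl(x)$ misses the ghost, and explore $\Cl(x)$ edge by edge under $\PP_p(\,\cdot\mid A)$. Suppose the next edge $e$ leads to the vertex $y$. Then $A$ holds with $e$ open if it holds with $e$ closed and $y$ is not connected to the ghost by the remaining unexplored edges. These two events are decreasing. By FKG, given the past, opening $e$ reduces the probability of $A$ by a factor of at worst $1-\delta$. Hence $e$ is open with conditional probability at least $p(1-\delta)\ge p-\delta$.

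So the conditioned cluster dominates the cluster at $p-\delta$, and
\[
\EE_{p-\delta}\,e^{\varphi(\Cl(x))}\le\EE_p\big[e^{\varphi(\Cl(x))}\bigm|A\big]=1/\PP(A)\le2.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:slide}
For all $p<q$ there is $c>0$ such that for every graph $\Lambda$, every nonempty increasing event $E$ depending on finitely many edges of $\Lambda\times\ZZ$, and every integer $w\ge1/c$,
\[
\PP_q\Big(\bigcup_{m=1}^w(E+m)\Big)\ge1-\frac{w^{-c}}{\PP_p(E)}.
\]
\end{lem}

\begin{proof}
Call the union $F_w$ and fix $t\in[p,q]$. Let $g=\PP_t(F_w)$, let $I_e$ be the probability that $e$ is pivotal for $F_w$, and let $I=\sum I_e=dg/dt$. Talagrand's inequality \cite[Corollary 1.2]{T94} states that
\[
I\ge c\,g(1-g)\log(1/\max_e I_e),
\]
with $c$ depending only on $p$ and $q$.

The translates of $F_{w+1}\setminus F_w$ by $0,\dotsc,w-1$ are disjoint, so this event has probability at most $1/w$. Hence $\PP_t(F_w\triangle(F_w+i))\le2i/w$. Since $I_e$ is the covariance of $\mathbf 1_{F_w}$ with the state of $e$, divided by $t(1-t)$, we get $|I_e-I_{e+i}|\le Ci/w$. Averaging over $1\le i\le\lceil\sqrt w\rceil$ gives $I_e\le(I+C)/\sqrt w$.

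So either $I\ge w^{1/4}$ or $\max I_e\le Cw^{-1/4}$. In both cases $I\ge c'g(1-g)\log w$ for large $w$. Now integrate the derivative of $\log(g/(1-g))$ from $p$ to $q$.
\end{proof}

\subsection*{Long clusters}
We now prove lemma \ref{lem:long}. A cluster that meets many lines of $H$ must end somewhere. We show that at that height it touches, in many places, clusters that go further up, and that this is exponentially costly. Both steps follow \cite{DERST}, with the lines of $H$ taking the place of isoperimetry.

\begin{proof}[Proof of lemma \ref{lem:long}]
Define the \emph{front} of a finite set that meets at least $k$ lines of $H$ to be the largest $m$ such that it meets $k$ lines of $H$ at heights $\ge m$. If $|\Cl(x)|\le M$, there are at most $2M$ possible fronts. So it is enough to fix $m$ and show that $\Cl(x)$ has front $m$ with $\PP_q$-probability at most $e^{-ck}$. Let $\cP$ be the family of sets that meet at least $k$ lines of $H$ at heights $>m$.

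Put $\eta=(q-p)/4$. Let $\omega$, $\xi$, $\zeta$ be independent percolations with parameters $p+\eta$, $\eta$, $\eta$, and let $\omega'$ be their union. We obtain $q$-percolation by adding to $\omega'$ an independent percolation $\xi'$ with parameter $\eta'\ge\eta$. For a finite set $S$, let $N(S)$ be the number of edges from $S$ to those $\omega'$-clusters of the complement of $S$ that belong to $\cP$. We claim that
\begin{equation}\label{eq:cost}
\sum_{S\notin\cP}\PP_q(\Cl(x)=S)\,\EE\big[(1-\eta)^{-N(S)}\big]\le1.
\end{equation}
Let $V$ be the union of the $\omega'$-clusters in $\cP$. Reveal $V$, and then the $q$-cluster of $x$ in the complement of $V$. If there are $N$ edges between this cluster and $V$, they are all $\xi'$-closed with conditional probability $(1-\eta')^N$. So the expectation of $(1-\eta')^{-N}$ on the event that they are all closed is at most $1$. When $\Cl(x)=S\notin\cP$, this event occurs and $N=N(S)$. As $N(S)$ is independent of $\{\Cl(x)=S\}$, we get \eqref{eq:cost}.

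By \eqref{eq:cost}, it suffices to find a constant $b$ such that every $S$ with front $m$ satisfies
\begin{equation}\label{eq:touch}
\PP(N(S)\ge t)\ge(1-\eta/2)^t,\qquad t=\lfloor k/(b+1)\rfloor.
\end{equation}
Let $\gamma=\log(1-\eta)/\log(1-p-\eta)\in(0,1)$, and choose $\alpha>0$ with $\sqrt\alpha+\alpha^{\gamma/2}\le\eta/4$. By reflection symmetry, a vertex at height $0$ on a line of $H$ is connected to $k$ lines of $H$ at heights $\ge0$ with $\PP_p$-probability at least $\delta/2$. Approximate this event from inside by finite increasing events and apply lemma \ref{lem:slide}. We get $\ell=\ell(p,q,\delta)$ such that:
\begin{quote}
every interval of $\ell$ vertices on a line of $H$, at heights $>m$, meets a cluster in $\cP$ with $\PP_{p+\eta}$-probability at least $1-\alpha$.
\end{quote}
Finally choose $b$ with $(1-\eta^\ell)^b\le\eta/4$.

We grow a set $K$, initially empty, inside the union of the $\omega'$-clusters of the complement of $S$ that belong to $\cP$. We stop when there are $t$ edges between $S$ and $K$. At each stage, $\omega$ is unexamined on the edges with both ends outside $S\cup K$.

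Take one of $k$ lines of $H$ that $S$ meets at a height $\ge m$, and suppose that the vertex just above the top of $S$ on this line is not in $K$. Let $J$ be the maximal segment going up from this vertex and avoiding $K$. For an interval $I\subset J$, let $U(I)$ be the set of vertices connected to $I$ outside $S\cup K$. In a fresh $(p+\eta)$-percolation, consider the increasing events
\begin{itemize}
\item[(a)] $U(I)$ contains a neighbour of $S$;
\item[(b)] $U(I)\in\cP$, or some edge from $U(I)$ to $K$ is open.
\end{itemize}
If both fail, then $U(I)$ is a union of clusters of the whole graph and is not in $\cP$. So if $|I|=\ell$, then by FKG one of the two events has probability at least $1-\sqrt\alpha$. Call such an event \emph{likely}.

Event (a) is certain for the lowest interval of $J$. If $J$ is infinite, (a) is not likely for high intervals, because all clusters of $\Lambda\times\ZZ$ are finite. Moving $I$ upward one step at a time, we find one of the following:
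\begin{itemize}
\item an interval of $\ell+1$ vertices for which both (a) and (b) are likely;
\item an interval of at most $\ell$ vertices, at the top of $J$, for which (a) is likely.
\end{itemize}
The \emph{seed} of the line consists of the edges of this interval, together with the edge from its top to $K$ in the second case. It has at most $\ell$ edges.

In one step, we take $b$ such lines that have not been used before and reveal $\zeta$ on their seeds. They are available, since fewer than $t$ lines are blocked by $K$ and at most $b(t-1)$ have been used. With probability at least $1-\eta/4$ some seed is $\zeta$-open. Let $I$ be the interval of the first such seed. Reveal $U=U(I)$ in $\omega$, and reveal $\xi$ on the edges between $U$ and $K$, which have not been examined in $\xi$ before. The step succeeds if $U$ contains a neighbour of $S$, and either $U\in\cP$ or $U$ is joined to $K$ by an edge open in $\xi$ or by the seed. We then add $U$ to $K$, which creates a new edge between $S$ and $K$.

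The first requirement fails with probability at most $\sqrt\alpha$. The second can fail only for a seed of the first kind. Writing $e(U)$ for the number of edges between $U$ and $K$, Jensen's inequality bounds the probability of this failure by
\[
\EE\big[\mathbf 1_{U\notin\cP}(1-\eta)^{e(U)}\big]\le\Big(\EE\big[\mathbf 1_{U\notin\cP}(1-p-\eta)^{e(U)}\big]\Big)^\gamma\le\alpha^{\gamma/2}.
\]
So each step succeeds with conditional probability at least $1-\eta/2$. At most $t$ steps are needed, and \eqref{eq:touch} follows.
\end{proof}

\subsection*{Connectors}
From now on we are in the setting of lemma \ref{lem:exists}. Write $L=\log r$ and $\BB=\Lambda\times[-r^D,r^D]$, so that $|\BB|\le3r^{2D}$. A quantity is \emph{negligible} if it is $O(r^{-A})$ for every $A$, uniformly in $G$ and $\Lambda$. All inequalities are for large $r$.

Lemma \ref{lem:slide} makes an unlikely event likely, at the price of a vertical translation. We need a way to undo the translation. Call a line of $\Lambda\times\ZZ$ a \emph{$(q,R,w)$-connector} if, for $z$ on it and all $|m|\le w$,
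\[
\PP_q(z\lr z+m\text{ using only levels within $R$ of the level of }z)\ge L^{-20}.
\]
The \emph{layers} of these connectors are the sets $Y_i$ of vertices of $\BB$ that lie on a connector and have level in $[4iR,4iR+R]$. For vertices $z$ in different layers, the displayed events depend on disjoint sets of edges.

\begin{lem}\label{lem:connect}
Fix $p<q$, $\epsilon\in(0,1)$ and an integer $j\ge0$. Let $R=\lceil r^\epsilon\rceil$ and $w=\lfloor\sqrt L\rfloor^j$. The $\PP_p$-probability that $\BB$ contains an open path of span at least $R$ avoiding all $(q,R,w)$-connectors is negligible.
\end{lem}

\begin{proof}
The idea is to look at two independent clusters. If they tend to meet in many layers, we get a better connector. If they do not, then sprinkling multiplies connection probabilities by a power of $r$, so these probabilities must be negligible.

We use induction on $j$. For $j=0$ every line is a connector. For $j\ge1$ choose $p<p'<q'<q$, and put $N=\lceil r^{\epsilon/4}\rceil$ and $w'=\lfloor\sqrt L\rfloor^{j-1}$. Call the $(q',N,w')$-connectors \emph{old} and the $(q,R,w)$-connectors \emph{new}. By the induction hypothesis, at parameters up to $p'$, an open path of span $N$ avoiding the old connectors has negligible probability.

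Fix $a$. Let $W$ be the subgraph of $\BB$ induced by the vertices that have level in $[a,a+R]$ and do not lie on new connectors. Write $\tau_t$ for connection probabilities in $W$. By a union bound, it is enough to show that $\tau_p(x,y)$ is negligible when $x$ and $y$ have levels $a$ and $a+R$.

Fix $N^2$ layers $Y_i$ of the old connectors whose levels lie in $[a+N,a+R-N]$. Let $\mu(S,S')$ be the number of these layers that meet $S\cap S'$. Let $\Cl$ and $\Cl'$ denote clusters in two independent $t$-percolations on $W$, and put
\[
b(t)=\max_{u,v\in W}\EE_t\,\mu(\Cl(u),\Cl'(v)).
\]
Let $\sigma=L^{-2}$. We first show that for $t\in[p,p']$, except with negligible $\PP_t$-probability,
\begin{equation}\label{eq:tail}
\mu(\Cl(u),\Cl'(v))\le L^8\,b(t+\sigma).
\end{equation}
By lemma \ref{lem:ghost}, a coverage function whose expectation at $t+\sigma$ is at most $b$ for every starting vertex exceeds $L^4b$ at $t$ only with negligible probability. Apply this, for each $u$, to $S'\mapsto\EE_{t+\sigma}\,\mu(\Cl(u),S')$. Except with negligible probability, $S'=\Cl'(v)$ then satisfies $\EE_{t+\sigma}\,\mu(\Cl(u),S')\le L^4b(t+\sigma)$ for all $u$. For such an $S'$, apply the same fact to $S\mapsto\mu(S,S')$. This gives \eqref{eq:tail}.

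Next we show that $b(t_0)<N$, where $t_0=(p+p')/2$. Suppose not. Since $b$ is increasing and at most $r$, some $t\in[t_0,p'-\sigma]$ has $b(t+\sigma)\le2b(t)$. For $u,v$ attaining $b(t)$, \eqref{eq:tail} gives
\[
\PP_t\big(\mu(\Cl(u),\Cl'(v))\ge N/2\big)\ge L^{-8}/5.
\]
On this event choose $N/2$ vertices $z$ of $\Cl(u)\cap\Cl'(v)$ in different layers. Let $|m|\le w$. By FKG, in a third independent percolation with parameter $q'$, each such $z$ is connected to $z+m$ within $N$ levels with probability at least $L^{-20\sqrt L}\ge N^{-1/2}$. These events are independent, so one of them occurs with probability at least $\frac12$. We can then walk from $u$ to $z$ in the first configuration, on to $z+m$ in the third, and on to $v+m$ in the translate of the second. By lemma \ref{lem:switch},
\[
\PP_q(u\lr v+m\text{ using only levels in }[a,a+R])\ge L^{-10}\qquad\text{for all }|m|\le w.
\]
By FKG and translation invariance, $u$ is connected to $u+m$ within these levels with probability at least $L^{-20}$. So $u$ lies on a new connector, which contradicts $u\in W$.

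Finally let $t\in[p,t_0-\sigma]$, and let $Y_i$ be one of our layers. Reveal the cluster $S$ of $x$ in $W\setminus Y_i$, together with all edges touching it. The probability that $y\in S$ is negligible. If $y\notin S$ and $x\lr y$, then $y$ is connected, by unrevealed edges, to a vertex of $Y_i$ that is joined to $S$ by an open edge. So, up to a negligible error,
\[
\tau_t(x,y)\le\PP_t\big(\Cl(x)\cap\Cl'(y)\cap Y_i\ne\emptyset\big).
\]
Sum over the $N^2$ layers, and use \eqref{eq:tail} and lemma \ref{lem:switch}. For any fixed small $\eta>0$ we get, up to negligible errors,
\[
N^2\tau_t(x,y)\le L^8N\,\PP_t\big(\Cl(x)\cap\Cl'(y)\ne\emptyset\big)\le\eta^{-1}L^8N\,\tau_{t+\eta}(x,y).
\]
Thus $\tau_t\le N^{-1/2}\tau_{t+\eta}$ up to a negligible error. For any fixed $s$ we may iterate this $s$ times, starting from $p$, with $\eta=(t_0-p)/2s$. This gives $\tau_p(x,y)=O(N^{-s/2})$. As $s$ is arbitrary, $\tau_p(x,y)$ is negligible.
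\end{proof}

\subsection*{Finding a self-supporting set}
We turn to lemma \ref{lem:exists}. We first find families of long clusters that keep meeting independent copies of each other, with probability at least a negative power of $L$. Then we use the connectors to raise this probability to a constant.

Put $\eta=(q-p)/4$, $R=\lceil r^{1/100}\rceil$ and $w=\lfloor\sqrt L\rfloor^j$, where the constant $j$ will be chosen at the end. The layers $Y_i$ are now those of the $(p+\eta,R,w)$-connectors. Unless we say otherwise, percolation takes place in $\BB$ with parameter $p$, and clusters are regarded as subgraphs.

Let $\Phi(h)$ be the expected number of clusters of span at least $hR$. By assumption, $r^{-D}\le\Phi(h)\le3r^{2D}$ whenever $hR\le\sqrt r$. Let $\kappa=\lceil L^6\rceil$. The interval $[r^{1/10},r^{1/3}]$ contains a geometric progression of integers with ratio $\kappa$ and at least $L/(30\log L)$ steps. So it contains an integer $h$ with
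\begin{equation}\label{eq:scale}
\Phi(\kappa h)\ge L^{-120D}\,\Phi(h).
\end{equation}
Fix this $h$, and put
\[
n=2h\lceil L^2\rceil,\qquad k=\lceil L^3\rceil,\qquad\beta=L^{-121D}.
\]
A \emph{slab} is the part of $\BB$ with levels in an interval of length $4R(n+h+1)$. It meets at most $2n$ layers, and has $n+h$ consecutive layers strictly between its extreme levels. A cluster of span at least $\kappa hR$ crosses $k$ disjoint slabs.

Let $\cA$ be the family of connected subgraphs of $\BB$ of span at least $hR$. For $\cA'\subset\cA$ define the coverage function
\[
\varphi_{\cA'}(S)=\sum_i\PP_p(S\cap Y_i\text{ meets a cluster that belongs to }\cA').
\]

\begin{lem}\label{lem:cross}
Except with negligible probability, for every slab, every cluster $S$ of the slab that meets both its extreme levels has $\varphi_\cA(S)\ge n/4$.
\end{lem}

\begin{proof}
Fix a slab and a vertex $x$ in its lowest level, and number the $n+h$ layers above from $1$ to $n+h$. Let $Q_i$ be the cluster of $x$ in the part of the slab that lies at or below the top level of layer $i$, with $Y_i$ removed. The sets $Q_i$ increase, and we reveal them in order, each together with the edges of the slab touching it.

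Let $S_i$ be the set of vertices of $Y_i$ joined to $Q_i$ by an open edge. Let $A_i$ be the event that $S_i\ne\emptyset$ and $Q_i$ does not reach the top level of layer $i$. By lemma \ref{lem:connect}, except with negligible probability, all the $A_i$ hold if the cluster of $x$ crosses the slab.

Let $f_i$ be the probability that $S_i$ meets a cluster from $\cA$ in an independent percolation. On $A_i$, all open edges leaving $Q_i$ end in $S_i$. So $A_{i+h}$ requires a path of unrevealed edges from $S_i$ to $Y_{i+h}$, and its conditional probability is at most $f_i$.

Go through the indices $i\le n$ of one residue class modulo $h$. Each time $f_i<\frac12$, the next event fails with conditional probability at least $\frac12$. So the probability that all the $A_i$ hold, while $f_i<\frac12$ for at least $L^2$ indices in the class, is at most $2^{-L^2}$. Outside a negligible event, then, a crossing cluster $S$ has $f_i\ge\frac12$ for at least $n-hL^2\ge n/2$ indices. Since $S_i\subset S$, the lemma follows.
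\end{proof}

\begin{proof}[Proof of lemma \ref{lem:exists}]
Let $\cR$ be the family of connected subgraphs of $\BB$ that contain $k$ connected subgraphs, lying in disjoint slabs, each with $\varphi_\cA\ge n/4$. For each member of $\cR$ fix a choice of these $k$ subgraphs, and call them its \emph{pieces}. Give each connected subgraph a weight $\pi$, equal to the probability that it is a cluster. Then $\pi(\cA)=\Phi(h)$, and $\pi(\cR)\ge\frac34\Phi(\kappa h)$ by lemma \ref{lem:cross}. Call a subgraph \emph{open} if all its edges are open.

\smallskip
1. \emph{Removing subgraphs.} Start with $\cA'=\cA$ and $\cR'=\cR$, and apply the following two rules, one subgraph at a time, for as long as possible.
\begin{itemize}
\item Remove $\Gamma$ from $\cA'$ if the probability that $\Gamma$ meets an open member of $\cR'$ is less than $\beta$.
\item Remove $\Sigma$ from $\cR'$ if one of its pieces has $\varphi_{\cA'}<n/8$.
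\end{itemize}
Let $\cA^*$ and $\cR^*$ be the families that remain. We check that much of $\cR$ survives.

At the moment $\Gamma$ is removed, the van den Berg--Kesten inequality shows that it meets $s$ distinct clusters from $\cR'$ with probability at most $\beta^s$. So the members of $\cR'$ that meet $\Gamma$ have total weight at most $2\beta$.

At the moment $\Sigma$ is removed, one of its pieces has $\varphi_{\cA\setminus\cA'}>n/8$. A piece meets at most $2n$ layers, so the members of $\cA\setminus\cA'$ that meet $\Sigma$ have total weight at least $\frac1{16}$.

Now sum $\pi(\Gamma)\pi(\Sigma)$ over all intersecting pairs in which both are removed, $\Gamma$ before $\Sigma$. This gives $\frac1{16}\pi(\cR\setminus\cR^*)\le2\beta\Phi(h)$. By \eqref{eq:scale},
\[
\pi(\cR^*)\ge\tfrac14\Phi(\kappa h)\ge\tfrac14r^{-D}.
\]
There are at most $|\BB|$ clusters, so with probability at least $r^{-3D}/12$ some member of $\cR^*$ is open.

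\smallskip
2. \emph{Choosing the lines.} Write $\psi=\varphi_{\cA^*}$. Let $H$ be the set of lines that contain a vertex $z$ of some slab $W$ whose cluster $\Cl^W(z)$ in $W$ satisfies
\begin{equation}\label{eq:H}
\PP_{p+\eta}\big(\psi(\Cl^W(z))\ge n/L^3\big)\ge\eta/2.
\end{equation}
In a slab with the lines of $H$ deleted, the coverage function $\eta L^3\psi/2n$ satisfies the hypothesis of lemma \ref{lem:ghost} at parameter $p+\eta$, with $\delta=\eta$. So at $p$, the probability that this graph has a cluster with $\psi\ge n/8$ is negligible.

All pieces of members of $\cR^*$ have $\psi\ge n/8$. Hence, except with negligible probability, every open member of $\cR^*$ meets $H$ in each of its pieces, and so meets $k$ lines of $H$. In particular $H$ is nonempty. Moreover, every $\Gamma\in\cA^*$ survived the first rule, so
\begin{equation}\label{eq:Gamma}
\PP_p(\Gamma\text{ meets a cluster that meets $k$ lines of }H)\ge\beta/2.
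\end{equation}

\smallskip
3. \emph{The lines are self-supporting.} Take $z$ and $W$ as in \eqref{eq:H}, and let $S=\Cl^W(z)$ in a $(p+\eta)$-percolation $\omega_0$. With probability at least $\eta/2$ we have $\psi(S)\ge n/L^3$. Fix such an $S$.

Given two more independent configurations $\omega_2$ and $\omega_3$, call a vertex \emph{good} if its $\omega_2$-cluster in $\BB$ meets an $\omega_3$-cluster of $\BB$ that meets $k$ lines of $H$. Count the layers in which $S$ has a good vertex. When both configurations have parameter $p$, this count has expectation at least $\beta n/2L^3$, by \eqref{eq:Gamma} and the definition of $\psi$. It is never more than $2n$. So with probability at least $\beta/8L^3$ it is at least $\beta n/4L^3$, which exceeds $L^{21}$ because $n\ge r^{1/10}$.

Let $E$ be the event that the count is at least $L^{21}$. It is increasing in the pair $(\omega_2,\omega_3)$, and we may regard this pair as one percolation on two disjoint copies of $\Lambda\times\ZZ$. Let $c$ be the constant of lemma \ref{lem:slide} for $p<p+\eta$, and choose $j=j(p,q,D)$ so large that $w^c\ge16L^3/\beta$. If $\omega_2$ and $\omega_3$ have parameter $p+\eta$, then with probability at least $\frac12$ the event $E+m$ occurs for some $1\le m\le w$.

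In that case $S$ has $L^{21}$ vertices $y$, in different layers, such that the $\omega_2$-cluster of $y+m$ meets an $\omega_3$-cluster that meets $k$ lines of $H$. These vertices lie on connectors. So in one more independent $(p+\eta)$-percolation $\omega_1$, some such $y$ is connected to $y+m$ with probability at least $1-(1-L^{-20})^{L^{21}}\ge\frac12$.

Altogether, with probability at least $\eta/8$, we can walk from $z$ through $\omega_0$, $\omega_1$ and $\omega_2$ to an $\omega_3$-cluster that meets $k$ lines of $H$. Let $T$ be the union of a random set of lines of $H$, each chosen independently with probability $1/k$. A cluster meeting $k$ lines of $H$ meets $T$ with probability at least $\frac12$. Apply lemma \ref{lem:switch} for each $T$ and average. Since $q=(p+\eta)+3\eta$, we get
\[
\PP_q(z\lr T)\ge\eta^4/16.
\]
Put $\delta=\eta^4/32$. A cluster that meets fewer than $\delta k$ lines of $H$ meets $T$ with probability less than $\delta$. So with $\PP_q$-probability at least $\delta$, the cluster of $z$ meets at least $\delta k$ lines of $H$. By translation invariance the same holds for every vertex on the line of $z$. Thus $H$ is $(\delta L^3,\delta)$-self-supporting at $q$. This proves the lemma, and with it theorems \ref{thm:finite} and \ref{thm:main}.
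\end{proof}

\section*{Proof of theorem \ref{thm:tree}}

Let $T$ be the rooted tree in which a vertex of generation $n$ has one child if $2^j\le n<2^j+j$ for some $j\ge2$, and $100$ children otherwise. Every ray in $T$ contains arbitrarily long runs of vertices of degree $2$. A subgraph of $T$ has either a finite component or a ray, so its Cheeger constant is $0$. Thus $T$ is strongly amenable.

Let $y_j$ be a vertex of generation $2^j+j$, and let $M_n$ be the number of its descendants $n$ generations later. For $i>j$, the $i$th run begins at least $2^{i-2}$ generations after $y_j$. Hence $M_n\ge100^{\,n-(2+\log_2n)^2}$ for $n\ge1$. For $p>\frac1{100}$, the second moment method on $T$ gives
\[
\PP_p((y_j,0)\lr\infty)\ge\Big(\sum_{n\ge0}\frac1{p^nM_n}\Big)^{-1}\ge c(p)>0,
\]
uniformly in $j$. If the infinite cluster of $T\times\ZZ$ were unique, FKG would give $\PP_p((y_2,0)\lr(y_j,0))\ge c(p)^2$ for all $j$.

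On the other hand, $T\times\ZZ$ is a subgraph of the product of the $101$-regular tree with $\ZZ$, whose adjacency operator has norm $2\sqrt{100}+2=22$. So two vertices at distance $d$ are connected with probability at most $\sum_{n\ge d}(22p)^n$, which tends to $0$ when $p<\frac1{22}$. For $p\in(\frac1{100},\frac1{22})$ the number of infinite clusters is therefore neither $0$ nor $1$, so it is infinite. \qed

\end{document}
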